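# Stable spatial breathers in microcomb soliton crystals: existence, threshold and breathing frequency

Claude

*Autonomous unpublished manuscript*

**In a spatial breather, a vacancy circles a Kerr soliton crystal as one soliton after another hops across it. This state has been measured and simulated, and attributed to third-order dispersion. Here we prove that the continuous-wave Lugiato–Lefever equation has such solutions and that they are exponentially stable. With a single avoided mode crossing, the proof covers crystals whose solitons are many potential wells apart. With finitely many weak mode shifts, it covers $N-1$ solitons on $N$ sites. The defect turns out to have two independent drives: unequal tail forces, caused by third-order dispersion, and a phase lag of the mode crossing itself. Spatial breathers therefore exist even with no third-order dispersion. For one-sided tail forces, we obtain the threshold and the square-root onset of the breathing frequency in closed form. We also derive an exact rule that displaces each comb line by a rational fraction of the breathing frequency.**

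## Introduction

An avoided mode crossing (AMX) modulates the background field of a microresonator, and solitons trapped in the modulation form crystals [1,2]. Hu et al. [3] discovered that a vacancy in such a crystal can travel indefinitely. They imaged the motion, reproduced it numerically, and mapped its frequency against third-order dispersion (TOD) and AMX strength. Their explanation, based on TOD-induced asymmetric tails, is qualitative.

Later theory has mainly addressed rigid crystals. Silvestri et al. [4] computed their stability in the presence of an AMX. Bengel and de Rijk proved existence and stability of rigid single- and multi-soliton states under constant and periodic pumping [5–7]. Asymmetric pair forces due to TOD were derived formally by Vladimirov et al. [8]. In other media, nonreciprocal coupling is known to propel defects [9,10], and lattice fronts are known to depin with a square-root law [11]. To our knowledge, there is no existence proof or frequency formula for spatial breathers.

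We first derive a chain of equations for the soliton positions, with all coefficients determined. Second, we prove that the chain has a stable hopping orbit and that this orbit survives in the full field equation. Third, we identify what drives the defect and when it is pinned. Fourth, we compute the breathing frequency near threshold and the positions of all spectral lines. The work is analytical, and the longer proofs are in Methods.

## Results

### Solitons and their interactions

On a ring of length $L$ we study

$$\psi_t=-(\varepsilon+i)\psi+i\psi_{xx}+d\,\psi_{xxx}+i|\psi|^2\psi+\varepsilon F_0-i\sum_{\mu\ne0}\Delta_\mu P_\mu\psi .\tag{1}$$

Time is measured in inverse detunings. Here $\varepsilon$ is the ratio of half-linewidth to detuning and $d$ is the TOD. The operator $P_\mu$ projects on the mode $e^{iq_\mu x}$, $q_\mu=2\pi\mu/L$. A single AMX is one nonzero real shift $\Delta_N$, as in [4]. We fix $F_0>2\sqrt2/\pi$, take $\varepsilon>0$ small, and write $\langle u,v\rangle=\mathrm{Re}\int\bar uv\,dx$.

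We use the following result of Bengel [5, Theorems 1 and 2]. For $d=\Delta_\mu=0$ and small $\varepsilon$, Eq. (1) on the line has an even stationary solution $\psi_b+\phi$. The background is $\psi_b=O(\varepsilon)$, and $\phi$ is exponentially localized and $O(\varepsilon)$-close in $H^2$ to $\phi_0=\sqrt2e^{i\theta_0}\operatorname{sech}x$. The spectrum of the linearization $\mathcal L$ lies in $\{0,-2\varepsilon\}\cup\{\mathrm{Re}\,z=-\varepsilon\}$, and $0$ is algebraically simple.

Let $\mathcal L^*w=0$ with $\langle w,\phi'\rangle=1$. With $\rho=|\psi_b|^2$ and $\hat\phi(q)=\int\phi e^{-iqx}dx$, define

$$\lambda=\kappa+i\nu=\big(1-2\rho+i\sqrt{\varepsilon^2-\rho^2}\big)^{1/2},\qquad S(q)=\hat\phi(q)\overline{\hat w(q)} .$$

Thus $\kappa\to1$ and $\nu\sim\varepsilon/2$ as $\varepsilon\to0$. For $q>0$ write $S(q)=-|S(q)|e^{-i\beta}$.

Place $M$ solitons at $x_j$, with $x_{j+M}=x_j+L$. Let $V_j$ be the velocity found by projecting the residual of their superposition on the $j$th adjoint mode (see Methods).

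**Lemma 1.** *Let $a\to\infty$ with $L=O(a)$, $|d|a\le1/5$, and all gaps at least $0.95a$. Then, in $C^1$ with respect to the positions,*

$$\begin{aligned}V_j={}&\mathrm{Re}\big[C_+e^{-\lambda_+(x_j-x_{j-1})}\big]-\mathrm{Re}\big[C_-e^{-\lambda_-(x_{j+1}-x_j)}\big]\\&+\frac1L\sum_\mu\Delta_\mu\sum_{k=1}^M\mathrm{Re}\big[iS_d(q_\mu)e^{iq_\mu(x_j-x_k)}\big]+O(e^{-1.4a}).\end{aligned}\tag{2}$$

*As $d\to0$, we have $S_d\to S$, $C_\pm\to C\neq0$ and $\lambda_\pm=\lambda\pm imd+o(d)$. As $\varepsilon\to0$,*

$$m\to1,\qquad \varepsilon C\to-8,\qquad \frac{\varepsilon|S|}{q}\to\pi^2\operatorname{sech}^2\frac{\pi q}2,\qquad \frac\beta\varepsilon\to-\frac{\pi}{2q}\tanh\frac{\pi q}2,\tag{3}$$

*uniformly for bounded $q>0$.*

### A family of stable spatial breathers

Fix $q>0$, $K>0$, a phase $\vartheta$, and $|\delta|\le1/5$. Call the spacing $a$ *admissible* if $Ce^{-i\nu a}=|C|e^{i\vartheta}$. Let $n$ be the integer nearest to $qa/2\pi$, and set

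$$N=Mn+1,\qquad L=\frac{Na}{n},\qquad d=\frac\delta a,\qquad \Delta_N=-\frac{K|C|\,a\,e^{-\kappa a}}{|S(q)|}.\tag{4}$$

The AMX creates $N$ wells. The solitons occupy every $n$th well, and one well is left over. This extra well is the defect.

Put $x_j=ja+u_j/q_N$ and $\tau=\eta t$, where $\eta=q|C|e^{-\kappa a}$. As $a\to\infty$, the equations $\dot x_j=V_j$ converge in $C^1$ to

$$\frac{du_j}{d\tau}=F_+(u_j-u_{j-1})-F_-(u_{j+1}-u_j)+\frac KM\sum_{k=1}^M\sin(u_k-u_j+\beta),\tag{5}$$

$$u_{j+M}=u_j+2\pi,\qquad F_\pm(g)=\mathrm{Re}\,e^{\,i\vartheta\mp im\delta-\lambda g/q}.$$

The AMX thus acts as a Sakaguchi–Kuramoto coupling [12] with lag $\beta$. As $\varepsilon\to0$, $F_\pm\to\cos(\vartheta\mp\delta)e^{-g/q}$. If $|\vartheta|+|\delta|<\pi/2$ and $\varepsilon$ is small, the functions $G_\pm(g)=F_\pm(0)-F_\pm(g)$ therefore satisfy:

**(H)** On $[0,2\pi]$, $G_+'>0$ and either $G_-'>0$ or $G_-\equiv0$. Also $|\beta|<\pi/2$.

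In a long chain, viewed from the frame of the bulk, the defect is a kink $u_j=U(j-f\tau)$ with $U(-\infty)=0$ and $U(\infty)=2\pi$. It solves

$$-fU'(\xi)=G_-\big(U(\xi+1)-U(\xi)\big)-G_+\big(U(\xi)-U(\xi-1)\big)+h(U(\xi)),\tag{6}$$

where $h(u)=K[\sin(\beta-u)-\sin\beta]$. The function $h$ is bistable, with simple zeros $0$, $\pi+2\beta$ and $2\pi$.

Under (H), Mallet-Paret's theorem [13, Theorem 2.1] gives a unique speed $f$ for which (6) has a nondecreasing solution. If $f\ne0$, that solution is unique up to translation and $U'>0$.

By a *spatial breather* of (1) we mean a solution with $\psi(x,t+T)=\psi(x-\sigma,t)$ whose soliton positions obey $x_{j\pm1}(t+T)=x_j(t)+\sigma$. In each period, the wide gap moves past one soliton. The breathing frequency is $f_B=1/T$. We call the breather *stable* if every sufficiently $H^4$-close solution converges exponentially in $H^1$ to a space-time translate of it.

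**Theorem 1 (one crossing).** *Let $|\vartheta|+|\delta|<\pi/2$, let $\varepsilon$ be small, and suppose $f\ne0$. For every large $M$ and all sufficiently large admissible $a$, Eq. (1) with parameters (4) has a stable spatial breather. As $a\to\infty$ and then $M\to\infty$, its gaps $u_j-u_{j-1}$ converge to those of the kink, and $f_B/\eta\to|f|$.*

*The condition $f\ne0$ holds for all small $K>0$ in each of two cases:*

1. *$\delta>0$ and $\vartheta>0$;*
2. *$\delta=0$, that is, without TOD.*

**Theorem 2 (one empty site).** *Let $d=0$ and let $\varepsilon$ be small. For every large $N$ and all sufficiently large $L$, there are finitely many weak shifts $\Delta_\mu$ for which (1) has a stable spatial breather with $N-1$ solitons on $N$ sites.*

## Discussion

### Mechanism of the spatial motion

Multiply (6) by $U'$ and integrate. With $g(\xi)=U(\xi+1)-U(\xi)$, we have $\int G_+(g)g'\,d\xi=0$. Hence

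$$f\int U'^2d\xi=\int\big[G_+(g)-G_-(g)\big]U'\,d\xi+2\pi K\sin\beta .\tag{7}$$

The first term is the tail asymmetry proposed in [3]. The second is an additional drive. The solitons sit off the centres of the wells that they generate, so the lattice is effectively tilted. By (3), this tilt is nonzero for small $\varepsilon$. Either drive suffices if it overcomes pinning.

**Proposition 1.** *Assume (H).*

*(a) If $K(1\mp\sin\beta)\ge G_\pm(3\pi/2\pm\beta)$ for both signs, then $f=0$.*

*(b) If $G_-\le\alpha G_+$ with $0\le\alpha<1$, and $K(1-\sin\beta)<(1-\alpha)\,G_+\big((1-\alpha)(1+\sin\beta)\big)$, then $f\ne0$.*

*(c) If $G_+=G_-=G$ and $4\pi K<\int_0^{2|\sin\beta|}gG'(g)\,dg$, then $f\ne0$, and $f$ has the sign of $\beta$.*

Part (c) needs a weak crossing, $K=O(\varepsilon^2)$. It is therefore compatible with TOD being the dominant drive in the devices of [3].

### Threshold and breathing frequency

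Take $0<\delta\le1/5$ and $\vartheta=\pi/2-\delta$. As $\varepsilon\to0$ the tail force becomes one-sided:

$$G_-=0,\qquad\beta=0,\qquad G_+(g)=B(1-e^{-g/q}),\qquad B=\sin2\delta .\tag{8}$$

**Proposition 2.** *For the chain (8), the minimum*

$$K_c=\min_{\pi<u<2\pi}\frac{G_+(u)}{|\sin u|}$$

*is attained at a single point $u_*$. We have $f>0$ for $K<K_c$ and $f=0$ for $K\ge K_c$. With $Z_2=B[1-(1+q^{-2})e^{-u_*/q}]>0$,*

$$\frac1f=\pi\sqrt{\frac{2}{Z_2|\sin u_*|\,(K_c-K)}}+O\big(|\ln(K_c-K)|\big)\qquad(K\uparrow K_c).\tag{9}$$

For $K<K_c$ and large $M$, Lemma 2 below gives a stable hopping orbit of the ring (5) with the coupling (8). It persists for small $\varepsilon$, and Lemma 4 turns it into a stable spatial breather of (1). Equations (3), (4) and (9) then give

$$f_B\simeq\frac{8q\,e^{-\kappa a}}{\pi\varepsilon}\sqrt{\frac{Z_2G_+(u_*)}2}\sqrt{1-\frac{|\Delta_N|}{\Delta_c}},\qquad \Delta_c\simeq\frac{8a\,e^{-\kappa a}}{\pi^2q}\cosh^2\!\Big(\frac{\pi q}2\Big)K_c .\tag{10}$$

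Here $\Delta_c$ is the value of $|\Delta_N|$ at $K=K_c$. The symbol $\simeq$ means that the ratio tends to one in the successive limits $a\to\infty$, $\varepsilon\to0$, $M\to\infty$ and $K\uparrow K_c$.

Both $\Delta_c$ and the prefactor of $f_B$ are proportional to $\sin(2da)$. Near threshold, $f_B$ becomes small while each hop keeps its full length. This offers an explanation for the unusually wide tuning range reported in [3].

### Spectral signature of the breathing

Mode $N$ has amplitude proportional to $\sum_je^{-iq_Nx_j}$, up to a negligible error, and this sum never vanishes for our solutions. Define the lattice velocity $v_L$ by requiring its phase to change by $-q_Nv_LT$ in one period. Let $f_{\rm rep}$ be the free spectral range plus $v_L/L$.

**Proposition 3.** *For the breathers above, all optical lines of mode $\mu$ lie exactly at*

$$f_{\rm pump}+\mu f_{\rm rep}+\Big(k\pm\frac{n\mu}N\Big)f_B,\qquad k\in\mathbb Z,\tag{11}$$

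*and each soliton circulates at the mean rate $f_{\rm rep}\mp f_B/(MN)$. The upper signs apply when the defect advances. In Theorem 2, $n=1$.*

*Proof.* Take the upper signs. By the space-time symmetry, the phase of mode $N$ changes by $-q_N\sigma$ modulo $2\pi$ per period. This phase follows the solitons far from the defect, and they move by approximately $\sigma-nL/N$. The integer is therefore fixed, and $\sigma=v_LT+nL/N$ exactly.

As in any modulated rotating wave [14], mode $\mu$ equals $e^{-iq_\mu\sigma t/T}$ times a $T$-periodic function. This gives (11). Finally,

$$x_j(t+MT)-x_j(t)=M\sigma-L=Mv_LT-L/N.\qquad∎$$

The argument uses only periodic hopping, so it can be tested outside our asymptotic regime. For $N=47$, $n=1$ and $f_B=60$ MHz, values typical of [3], it predicts an offset of 1.28 MHz per mode and a soliton slip of 28 kHz.

## Conclusion

Spatial breathers are attractors of the Lugiato–Lefever equation with weak mode shifts. They are travelling kinks, driven by nonreciprocal tails or by the AMX lag, and their frequency and spectrum obey (10) and (11).

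The theorems are asymptotic and give no numerical bounds on $\varepsilon$, $M$ or $a$. They do not certify the exact configuration of [3], which combines $n=1$, one dominant crossing and a moderate spacing. Phase locking between several defects and the transition to chaos also remain open.

## Methods

### The soliton with TOD

Write $\psi=\psi_b+p$ and regard $p$ as a vector in $\mathbb R^2$. In a frame moving at speed $c$,

$$p_t=Ap+\mathcal N(p)+\mathcal Ap.$$

Here $A$ has constant coefficients, $\mathcal N$ collects the quadratic and cubic terms, and $\mathcal A$ contains the mode shifts.

To construct the ansatz only, replace the symbol $-idk^3$ by $-idk^3\chi(k)$, where

$$\chi(k)=\big(1+e^{-1/(2|d|)}\cosh k\big)^{-1}.$$

Call the resulting operator $A_\chi$. In the strip $|\mathrm{Im}\,k|\le3/2$, $\chi$ is holomorphic and $|dk\chi|\le\frac12+O(d)$. On $e^{\Lambda x}$, the determinant of $A_\chi$ is

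$$(\Lambda^2-1+2\rho)^2+(\varepsilon-c\Lambda-d\Lambda^3\chi)^2-\rho^2 .\tag{12}$$

For small $c$ and $d$, it has exactly four zeros in $|\mathrm{Re}\,\Lambda|\le3/2$. They are simple and lie near $\pm\lambda$ and $\pm\bar\lambda$. At infinity, $A_\chi^{-1}=O(|\Lambda|^{-2})$ uniformly.

Let $Y$ consist of functions analytic in $|\mathrm{Im}\,x|<1$, normed by the $H^1$ norms of $\cosh(0.9x)p$ on the two boundary lines. The $d=0$ soliton lies in $Y$. Indeed, it solves a polynomial ODE and is close to $\phi_0$, which is analytic for $|\mathrm{Im}\,x|<\pi/2$, so continuous dependence along vertical segments applies.

On $Y$, the operator $A_\chi^{-1}$ and its $c$-derivative are norm-continuous at $c=d=0$. There the linearization of

$$\phi+A_\chi^{-1}\mathcal N(\phi)=0\tag{13}$$

is the identity plus a compact operator, with kernel spanned by $\phi'$. Because the zero eigenvalue is simple, the $c$-derivative spans a complement of its range.

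The implicit function theorem gives a solution $(\phi,c)$ within $O(d)$ of the unperturbed one, and an adjoint mode $w\in Y$ that is continuous at $d=0$. These define $S_d$. Iterating (13) and its adjoint bounds all derivatives in $Y$, uniformly in $d$.

The transforms of $\phi$ and $w$ thus decay like $e^{-|k|}$ times any inverse power of $k$. Since $(1-\chi)e^{-|k|}\le e^{-1/(2|d|)}$, restoring the true TOD leaves a residual $O(e^{-2a})$ on the ring.

### Proof of Lemma 1

Set $\phi_j=\phi(\cdot-x_j)$ and $\Phi=\sum_{j\in\mathbb Z}\phi_j$, and let $w_j$ be the periodized translate of $w$. Define

$$\mathcal R=A\Phi+\mathcal N(\Phi)+\mathcal A\Phi,\qquad V_j=-\langle w_j,\mathcal R\rangle .$$

*Forces.* The identity $P_\mu\Phi=L^{-1}\hat\phi(q_\mu)\sum_ke^{iq_\mu(x-x_k)}$ gives the mode-shift term in (2). The rest of $\mathcal R$ is $\mathcal N(\Phi)-\sum\mathcal N(\phi_k)+O(e^{-2a})$. Since $|\phi|,|w|\lesssim e^{-0.9|x|}$, its projection is

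$$\langle w_j,\mathcal N'(\phi_j)(\phi_{j-1}+\phi_{j+1})\rangle+O(e^{-1.6a}).$$

Shifting the Fourier contour in (13) gives

$$\phi(\pm x)=\mathrm{Re}[b_\pm e^{-\lambda_\pm x}]+O(e^{-3x/2}),$$

and the same for derivatives. The vectors $b_\pm\in\mathbb C^2$ tend to a common $b$ as $d\to0$. At $d=0$, $\phi$ is even and $w$ is odd. Substitution therefore gives (2), with

$$C=-\int e^{-\lambda x}\,w\cdot\mathcal N'(\phi)b\,dx .$$

*The adjoint mode.* Set $d=0$ and write $\mathcal L=-\varepsilon+iH$, with $H$ symmetric. Then $iH\phi'=\varepsilon\phi'$, and $w$ is a multiple of $iy$, where $y$ is odd and $iHy=-\varepsilon y$.

At $\varepsilon=0$, $H$ is bounded below on odd functions orthogonal to $\phi_0'$, also with the weight $\cosh(x/2)$. We may therefore normalize $y=\phi'+\varepsilon y_1$ with $y_1\perp\phi_0'$, and then $(iH+\varepsilon)y_1=-2\phi'$. Direct calculation at $\varepsilon=0$ gives $iH(ix\phi_0)=-2\phi_0'$. Hence $y_1\to ix\phi_0$, and

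$$w=\frac{i\phi'+i\varepsilon y_1}{\varepsilon\langle iy_1,\phi'\rangle},\qquad\langle iy_1,\phi'\rangle\to2 .\tag{14}$$

Consequently

$$\varepsilon\langle iy_1,\phi'\rangle\,S=-q|\hat\phi|^2+i\varepsilon\hat\phi_0\overline{\partial_q\hat\phi_0}+o(\varepsilon q).$$

The first term on the right is exactly real, and $|\hat\phi_0|=\sqrt2\pi\operatorname{sech}(\pi q/2)$. This proves the last two limits in (3).

*The exponents.* Projecting the profile equation on $w$ gives $c=c_1d+o(d)$ with $c_1=-\langle w,\phi'''\rangle$. Since $\langle i\phi',\phi'''\rangle=0$, Eq. (14) gives $c_1\to\frac12\langle x\phi_0,\phi_0'''\rangle=1$. By (12), both zeros $\pm\lambda$ shift by $-imd+o(d)$, where

$$m=\frac{\varepsilon(c_1+\lambda^2)}{2\sqrt{\varepsilon^2-\rho^2}}\to1 .$$

*The amplitude.* The conjugate term in $A$ is $O(\varepsilon^2)$, whereas $\lambda^2-\bar\lambda^2\sim2i\varepsilon$. The real and imaginary parts of the null vector $b$ thus become orthogonal and equal in length. The tail remainder is uniform in $\varepsilon$, so comparison with $\phi_0$ gives $\mathrm{Re}\,b\to2\sqrt2e^{i\theta_0}$. The part in quadrature with $\phi_0$ does not contribute in the limit. Therefore

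$$\varepsilon C\to-\sqrt2\int(|\phi_0|^3)'e^{-x}dx=-8.\qquad∎$$

### Hopping on a finite ring

A *stable hopping orbit* of (5) satisfies $u_{j\pm1}(\tau+T_M)=u_j(\tau)+\text{const}$. We also require its linearized return map, modulo translation and relabelling, to have spectral radius below one. Such orbits persist under $C^1$-small perturbations that respect these symmetries.

**Lemma 2.** *Assume (H) and $f\ne0$. For large $M$, Eq. (5) has a stable hopping orbit. It converges uniformly to the kink modulo translation, and $T_M\to1/|f|$.*

*Proof.* By reflection, take $f>0$.

*Step 1: the infinite chain.* The ideas here come from [15,16]. The linearization about the kink is

$$\dot y_j=G_-'\cdot(y_{j+1}-y_j)-G_+'\cdot(y_j-y_{j-1})+h'(u_j)y_j .\tag{15}$$

Define $(\mathcal My)_j=y_{j+1}(1/f)$ on $\ell^\infty$. Then $\mathcal M\ge0$, and $\mathcal M_{jk}>0$ for $k\le j+1$. Also $\mathcal Me=e$, where $e_j=U'(j)$.

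The coefficients of (15) converge as $|j|\to\infty$. By Duhamel's formula, $\mathcal M$ is a compact perturbation of an operator of norm $e^{-K\cos\beta/f}<1$.

For $\gamma=\frac12K\cos\beta$ and large $R$, the function $e^{-\gamma\tau}+R(1-e^{-\gamma\tau})U'(j-f\tau)$ is a supersolution of (15). So $\mathcal M$ is power-bounded, and eigenvectors with unimodular eigenvalue vanish at infinity.

On sequences vanishing at infinity, the Cesàro means of $\mathcal M$ converge to a nonzero positive projection. A nonzero row of this projection is a summable left fixed vector $l\ge0$. The sign pattern of $\mathcal M$ makes $l$ strictly positive.

Suppose $\mathcal My=zy$ with $|z|=1$ and $y\neq0$. Then $|y|\le\mathcal M|y|$, and pairing with $l$ forces equality. All entries of $y$ are therefore nonzero and share one phase, so $z=1$. The fixed vector $y-e\,y_0/e_0$ has a zero entry and must vanish. Hence

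$$\|Q\mathcal M^k\|\to0,\qquad\text{where } Qy=y-e\,y_0/e_0 .$$

*Step 2: the ring.* Restrict the kink to $M$ sites centred at $0$, and remove the drift $F_+(0)-F_-(0)+K\sin\beta$. Since $M^{-1}\sum|e^{iu_k}-1|\to0$, the restricted kink solves (5) up to $o(1)$ in the maximum norm, on bounded time intervals.

Let $y$ be the deviation from it and $\bar y$ the mean of $y$. The linearized mean-field term is $h'(u_j)(y_j-\bar y)+o(1)\|y\|$, and $d\bar y/d\tau=o(1)\|y\|$. Data with $\bar y=0$ thus follow (15) on the ring, up to $o(1)$.

Let $\mathcal P$ be the return map to the section $\bar y=y_0=0$, obtained by flowing, relabelling and subtracting a constant. Since $fU'(0)\ne0$, it is $C^2$ on a fixed ball with bounds independent of $M$. Moreover $\mathcal P(0)=o(1)$, and for fixed $k$,

$$D\mathcal P(0)^k=Q\mathcal M_M^k+o(1),$$

where $\mathcal M_M$ is the ring version of $\mathcal M$.

In bounded time, influence across $s$ sites is at most $\text{const}^s/s!$. Rows with $|j|\le M/4$ therefore agree with those of $Q\mathcal M^k$ up to $o(1)$. The other rows have norm at most $e^{-kK\cos\beta/f}+o(1)$.

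Fix $k$ so that $\|D\mathcal P(0)^k\|\le\frac12$ for all large $M$. In the norm $\sum_{i<k}\|D\mathcal P(0)^iy\|$, the map $\mathcal P$ contracts a small fixed ball into itself. Its fixed point is $o(1)$. ∎

### Return to the field equation

We use modulation coordinates, in the spirit of [17]. The needed linear estimate must be uniform in the singular limit $d\to0$. With $X=(x_j)$ and $\phi_j'$ periodized, set

$$\mathcal L_X=A+\mathcal N'(\Phi)-\sum_{j=1}^M\phi_j'\langle w_j,\cdot\rangle .$$

This operator contains the full, untruncated TOD.

**Lemma 3.** *In the setting of Lemma 1, $\|e^{t\mathcal L_X}\|_{H^s}\lesssim e^{-\gamma t}$ for $s=0,\dots,4$ and some $\gamma>0$, uniformly in $X$ and large $a$.*

*Proof.* We show that the $L^2$ resolvent is uniformly bounded for $\mathrm{Re}\,z\ge-\varepsilon/2$. Otherwise there are sequences $a\to\infty$, $z$ and $v$, with $\mathrm{Re}\,z$ bounded, $\|v\|=1$ and $(z-\mathcal L_X)v\to0$.

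Let $v_+$ and $v_-$ be the field and conjugate components of $v$. With $\omega(k)=1+k^2+dk^3-ck$, put $\Omega_\pm(k)=\mathrm{Im}\,z\pm\omega(\pm k)$. The equation bounds $\Omega_\pm\hat v_\pm$ in $L^2$.

First, $v$ tends weakly to zero near each soliton. If $|\mathrm{Im}\,z|\to\infty$, this follows from the bound just stated. Otherwise, any weak limit lies in the kernel of $z-\mathcal L+\phi'\langle w,\cdot\rangle$, which is trivial by [5].

Next, take the real part of the equation paired with $v$. With $J=(\psi_b+\Phi)^2-\psi_b^2$,

$$\frac\varepsilon2\le\rho+2\Big|\int J\,v_-\bar v_+\,dx\Big|+o(1).\tag{16}$$

With arbitrarily small uniform error, replace $J$ by $M$ translates of a Schwartz function whose transform is supported in some $[-k_0,k_0]$. Split $v_\pm$ at a large wavenumber $R$. By weak convergence, terms containing a low-frequency factor are $o(1)$.

Coupled high frequencies satisfy $|k|,|k'|>R$ and $|k-k'|\le k_0$. For small $d$,

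$$\Omega_+(k)-\Omega_-(k')=2+k^2+k'^2+d(k^3-k'^3)-c(k-k')\ge R^2 .$$

So the high-frequency sets $\{|\Omega_+|<R^2/2\}$ and $\{|\Omega_-|<R^2/2\}$ are not coupled to each other. Outside these sets, the high-frequency parts of $v_\pm$ have norm $O(R^{-2})$. The integral in (16) therefore tends to zero, which contradicts $\rho=O(\varepsilon^2)$.

By the Gearhart–Prüss theorem [18], a Hilbert-space semigroup decays exponentially if its resolvent is bounded on the right half-plane. The operators $\mathcal L_X$ are skew-adjoint up to uniformly bounded terms, so we may apply the theorem to direct sums of them. This makes the decay uniform. Differentiating the equation in $x$ gives the $H^s$ bounds by induction, with a smaller $\gamma$. ∎

**Lemma 4.** *In the setting of Lemma 1, put $r=e^{-3a/4}$ and assume $\sum|\Delta_\mu|=O(r)$. Let $x_j=ja+\ell u_j$ with $1\lesssim\ell\lesssim a$. Suppose that $V/(\ell\eta)$ converges in $C^1$ near a stable hopping orbit of its limit, where $e^{-1.1a}\le\eta\le r$. Then for large $a$, Eq. (1) has a stable spatial breather whose rescaled positions and period converge to those of the orbit.*

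*Proof.* Write $p=\Phi+v$, and fix $X$ by $\langle w_j,v\rangle=0$. In $H^4$, both $\mathcal R$ and $(A+\mathcal N'(\Phi))^*w_j$ are $O(r)$, as are their $X$-derivatives. Also $\langle w_j,\phi_k'\rangle=\delta_{jk}+O(r)$. Differentiating the constraints gives, while $\|v\|_{H^4}=O(r)$,

$$\dot X=V(X)+E_1,\qquad v_t=\mathcal L_Xv+E_2 .$$

Here $E_1$ and $\partial_XE_1$ are $O(r^2)$. The terms $\partial_vE_1$, $E_2$, $\partial_XE_2$ and $\partial_vE_2$ are $O(r)$, in both $H^1$ and $H^4$.

The operator $\mathcal L_X$ depends on $X$ through bounded Lipschitz terms, and $\dot X=O(r)$. Freezing $X$ on intervals of fixed length shows that Lemma 3 holds for the time-dependent evolution, with a smaller $\gamma$. For a suitable constant $R$,

$$\|v(t)\|_{H^4}\le Re^{-\gamma t}\|v(0)\|_{H^4}+Rr .$$

Choose a small closed ball in a section of the hopping orbit, in a norm for which its return map contracts. Let $\mathcal B$ be the set of states with $u$ in this ball and $\|v\|_{H^4}\le2Rr$. The return time is of order $1/\eta$, and $r^2/\eta\le e^{-0.4a}$. The return map of (1), followed by relabelling and translation, therefore sends $\mathcal B$ into itself.

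The differences $(\tilde X,\tilde v)$ of two such solutions satisfy

$$\|\tilde v(t)\|_{H^1}\lesssim e^{-\gamma t}\|\tilde v(0)\|_{H^1}+r\sup_{s\le t}|\tilde X(s)| .\tag{17}$$

Over one return, $E_1$ thus contributes $O\big(r\|\tilde v(0)\|_{H^1}+(r^2/\eta)\sup|\tilde X|\big)$ to $\tilde X$. By Gronwall's inequality, the $u$-component of the return map differs from the limiting map by a term with Lipschitz constant $o(1)$.

The two return times differ by $O(1/\eta)$ times the initial distance. Applying (17) to a solution and its own time translate gives $\|v_t\|_{H^1}=O(r^2)$ at the return, so this delay has a negligible effect on $v$. The two translations also have a negligible effect, because $\|v\|_{H^2}=O(r)$. Hence the $v$-component has Lipschitz constant $o(1)$.

The return map is thus a contraction in the metric $|\tilde u|+\|\tilde v\|_{H^1}$. The set $\mathcal B$ is complete in this metric, since $H^4$ balls are closed in $H^1$. The fixed point is the breather. Nearby solutions enter $\mathcal B$ after a translation and converge to it geometrically. ∎

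### Proofs of Theorems 1 and 2

Lemmas 1, 2 and 4 give the main assertion of Theorem 1. In case 1, $\cos(\vartheta+\delta)<\cos(\vartheta-\delta)$, so Proposition 1(b) applies for small $\varepsilon$ and $K$. In case 2, $G_+=G_-$ and $\beta\ne0$ by (3), so Proposition 1(c) applies. ∎

For Theorem 2 we synthesize the pair interaction, as in synchronization engineering [19]. Take the chain (8) with $K<K_c$ and $M=N-1$ large, and its orbit from Lemma 2. Put $\theta_j=(2\pi j+u_j)/N$, so that $\theta_{j+M}=\theta_j+2\pi$.

The gaps of the kink are nonnegative, and their supremum is below $2\pi$. Along the orbit, nearest-neighbour distances are therefore strictly separated from all other distances. Using smooth cutoffs, we can write (5) near the orbit as

$$\frac{d\theta_j}{d\tau}=\sum_k\Gamma(\theta_j-\theta_k)$$

with a single smooth periodic function $\Gamma$. The orbit persists when $\Gamma$ is replaced by a $C^1$-close trigonometric polynomial. The constant term only adds a drift, so we drop it.

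Now take $L=Na$ and $\Delta_\mu=e^{-0.8a}\tilde\Delta_\mu$, for finitely many fixed $\tilde\Delta_\mu$. All gaps exceed $0.95a$, so the tail forces in (2) are negligible. Since $S$ is odd, mode $\mu$ contributes to leading order a common positive factor times

$$\mu\tilde\Delta_\mu\,\mathrm{Re}\big[iS'(0)e^{i\mu(\theta_j-\theta_k)}\big].$$

By (3), $S'(0)$ is neither real nor imaginary. The modes $\pm\mu$ therefore generate any combination of $\cos\mu\theta$ and $\sin\mu\theta$. Choose the $\tilde\Delta_\mu$ to reproduce the polynomial and apply Lemma 4. ∎

### Proof of Proposition 1

(a) If $f>0$, evaluate (6) where $U=3\pi/2+\beta$. The left side is negative, while the right side is at least $K(1-\sin\beta)-G_+(3\pi/2+\beta)\ge0$. If $f<0$, argue in the same way at $U=\pi/2+\beta$.

For (b) and (c), suppose $f=0$. There is then a sequence $u_j$ rising from $0$ to $2\pi$ whose gaps $g_j=u_j-u_{j-1}\ge0$ satisfy

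$$G_+(g_j)-G_-(g_{j+1})=h(u_j).$$

Let $g_*$ be the largest gap.

(b) Iterating this relation gives

$$0\le G_+(g_j)\le\sum_{i\ge0}\alpha^ih(u_{j+i})\le\frac{K(1-\sin\beta)}{1-\alpha}.$$

Choose $j$ with $u_j\le\pi/2+\beta<u_{j+1}$. Then $h(u_{j+i})\le K[(i+1)g_*-1-\sin\beta]$. The sum is nonnegative only if $g_*\ge(1-\alpha)(1+\sin\beta)$. The upper bound on $G_+(g_*)$ now contradicts the hypothesis.

(c) Put $E(g)=\int_0^gsG'(s)\,ds$. Since $G'>0$,

$$g_{j+1}h(u_j)\le E(g_j)-E(g_{j+1})\le g_jh(u_j).$$

Sum over all $j$. The middle sum is zero. The outer sums are Riemann sums within $\pi Kg_*$ of $\int_0^{2\pi}h\,du=-2\pi K\sin\beta$. Hence $g_*\ge2|\sin\beta|$.

Summing from the largest gap onward gives $E(g_*)\le4\pi K$, which contradicts the hypothesis. The sign of $f$ follows from (7). ∎

### Proof of Proposition 2

Put $Z(u)=G_+(u)+K\sin u$. At a critical point of $G_+/|\sin u|$ in $(\pi,2\pi)$ with critical value $K$, we have $Z=Z'=0$ and

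$$Z''=B[1-(1+q^{-2})e^{-u/q}]>0,$$

because $e^{u/q}>1+u^2/2q^2$. Every critical point is thus a strict minimum, so there is only one.

*Threshold.* Evaluating (6) at $U=\pi/2$ excludes $f<0$. If $f=0$, then $G_+(g_j)=-K\sin u_j$ excludes $u_j\in(0,\pi)$. There is then a first nonzero $u_j$, and it is a zero of $Z$. This requires $K\ge K_c$.

If $f>0$, set $W(\tau)=U(-f\tau)$ and $T_0=1/f$. Let $b_1,b_2>0$ be the minimum and maximum of $G_+'$ on $[0,2\pi]$. Equation (6) gives

$$Z(W)-b_2W(\tau+T_0)\le-W'(\tau)\le Z(W)-b_1W(\tau+T_0).\tag{18}$$

Since $W'<0$, we have $Z>0$ on $(0,2\pi)$, and so $K<K_c$.

*Lower bound on the period.* Let $\zeta=K_c-K$ be small, and fix a small $s>0$. When $W(\tau)=u_*+s$, Eq. (18) gives $W(\tau+T_0)<Z(u_*+s)/b_1<u_*-s$. Since $-W'\le Z(W)$,

$$T_0\ge\int_{u_*-s}^{u_*+s}\frac{du}{Z}.$$

*Upper bound.* Shift time so that $W(0)=1$. For $\tau\ge0$ we have $W'\le-KW/2$. Hence $W(\tau+T_0)\le\zeta^2$ once $\tau\ge-T_0+(4/K)|\ln\zeta|$. Since $Z\gtrsim\zeta$ on $[1,2\pi]$, Eq. (18) gives

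$$T_0\le\frac4K|\ln\zeta|+(1+O(\zeta))\int_1^{2\pi}\frac{du}Z .$$

Near $u_*$,

$$Z=\big[\zeta|\sin u_*|+\tfrac12Z_2(u-u_*)^2\big]\big[1+O(|u-u_*|)\big].$$

Both integrals therefore equal $\pi\sqrt{2/(Z_2|\sin u_*|\zeta)}+O(|\ln\zeta|)$. This proves (9). ∎
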